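\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\vs}{\varsigma}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

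\title{Existence and Regularity for Contact with Coulomb Friction\\ in 2D Finite Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The static, or time-incremental, unilateral contact problem with Coulomb friction is solved in two-dimensional finite elasticity under small loads. The stored energy depends on the first gradient only, and the contact and friction laws are imposed pointwise in the deformed configuration, with no regularization. For isotropic materials, the friction coefficient can be arbitrarily large. The deformation is injective, orientation preserving and of class $C^1$ up to the boundary. The proof rests on a new regularity theorem for the linear problem: for smooth data, every weak solution belongs to the Besov space $B^3_{1,1}\subset H^2\cap C^1$ near the contact boundary, and its contact tractions are absolutely continuous. This theorem is deduced from the convexity of logarithmic potentials away from their support. For anisotropic materials, both results hold below an explicit critical friction coefficient, and the regularity theorem is shown to fail above it.
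\end{abstract}

\section{Introduction}

A tyre pressed on a road involves three nonlinearities at once. The stress depends nonlinearly on the deformation gradient, the contact zone is unknown, and so is the splitting of that zone into stick and slip. The resulting boundary value problem is solved routinely in computational mechanics. Its mathematical analysis has developed along two separate lines: friction is studied with linearized kinematics, and finite strains are studied without friction. The reason is that Coulomb's law destroys the minimum principle on which the second line relies, while the estimates produced by the first line do not even show that the strain is bounded.

In this paper, the three nonlinearities are handled together, in two space dimensions and for small loads. The problem is formulated in Subsection~\ref{sec:form}. Our results are compared with earlier ones in Subsection~\ref{sec:hist}, and the method is outlined in Subsection~\ref{sec:strat}.

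\subsection{Formulation of the problem at finite strain}
\label{sec:form}

Let $\Omega\subset\R^2$ be a bounded connected open set of class $C^\infty$, with outward unit normal $n$. Its boundary is the disjoint union of $\Gamma_U$ and $\Gamma\neq\varnothing$, each of which is a union of connected components of $\partial\Omega$. The displacement is prescribed on $\Gamma_U$. On $\Gamma$, the body may touch an obstacle, and it may also be attached to an elastic support of stiffness $k\in C^\infty(\Gamma)$, $k\geq0$. A ring bonded to a hub is an example with $k=0$, and a simply connected body held by springs is an example with $\Gamma_U=\varnothing$.

The stored energy $W(x,A)$ is of class $C^\infty$ for $x\in\overline\Omega$ and for matrices $A$ close to the identity $\mathrm{Id}$. The first Piola-Kirchhoff stress $P:=\partial W/\partial A$ vanishes at $A=\mathrm{Id}$. We set $\Lambda(x):=\partial^2W/\partial A^2(x,\mathrm{Id})$ and $\sigma(u):=\Lambda\nabla u$, and we assume that the reference configuration is stable, in the sense that:
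\begin{equation}
\label{eq:coer}
a(u,\zeta):=\int_\Omega\sigma(u):\nabla\zeta+\int_\Gamma k\,u\cdot\zeta
\quad\text{is coercive on}\quad
V:=\bigl\{u\in H^1(\Omega;\R^2)\bigm| u_{|\Gamma_U}=0\bigr\}.
\end{equation}
By Korn's inequality, this holds when $\Lambda$ is a usual elasticity tensor (it has the minor symmetries and is positive definite on symmetric matrices) and either $\Gamma_U\neq\varnothing$ or $k\not\equiv0$. The Saint Venant-Kirchhoff, compressible neo-Hookean and compressible Ogden materials are thus covered.

In a neighborhood of $\overline\Omega$, the rigid obstacle is described as $\{\Psi_2<0\}$. Here $\Psi=(\Psi_1,\Psi_2)$ is a smooth map with invertible differential, such that $\nabla\Psi_1$ and $\nabla\Psi_2$ are orthogonal and have equal lengths on $\{\Psi_2=0\}$. For a flat obstacle, $\Psi$ is the identity. The region below any smooth graph also has this form: let $\Psi_2$ be the height above the graph, parametrize the graph suitably by $\Psi_1$, and extend $\Psi_1$ as a constant along the gradient lines of $\Psi_2$. We assume that $\Psi_2\geq0$ on $\overline\Omega$ and $\Psi_2>0$ on $\Gamma_U$. The initial gap is $g:=\Psi_{2|\Gamma}$. Nothing is assumed about the initial contact set $\{g=0\}$.

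Given a displacement $u$, the slip and the gap on $\Gamma$ are:
\begin{equation}
\label{eq:sv}
s:=\Psi_1(x+u)-\Psi_1(x)-w,\qquad v:=\Psi_2(x+u).
\end{equation}
The datum $w$ records the tangential position reached at the previous time step, and $w=0$ gives the static problem. The problem is to find $u$, a pressure $p$ and a friction force $\tau$ such that:
\begin{subequations}
\label{eq:pb}
\begin{align}
&\dive P(x,\mathrm{Id}+\nabla u)+F=0,&&\text{in }\Omega,\\
&u=u_0,&&\text{on }\Gamma_U,\\
&P(x,\mathrm{Id}+\nabla u)\,n+ku=T+\tau\,\nabla\Psi_1(x+u)+p\,\nabla\Psi_2(x+u),&&\text{on }\Gamma,\label{eq:trac}\\
&v\geq0,\qquad p\geq0,\qquad pv=0,\qquad|\tau|\leq fp,\qquad\tau s+fp\,|s|=0,&&\text{on }\Gamma.\label{eq:contact}
\end{align}
\end{subequations}
The dead loads $F$, $T$ and the displacement $u_0$ are given, and $f\in C^\infty(\Gamma)$, $f\geq0$, is the friction coefficient. The Piola and Cauchy tractions differ by a positive factor, so that~\eqref{eq:contact} expresses the laws of Signorini and Coulomb in the deformed configuration.

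\subsection{Historical background}
\label{sec:hist}

In linear elasticity, the problem was formulated by Duvaut and Lions~\cite{DL}. It was solved for small friction coefficients by Ne\v{c}as, Jaru\v{s}ek and Haslinger~\cite{NJH} in a strip, by Jaru\v{s}ek~\cite{Jar} in general domains, and by Eck and Jaru\v{s}ek~\cite{EJ,EJK} with better bounds on the coefficient. These proofs gain a fraction of a derivative over the energy estimate, which falls short of bounded stresses. Ballard and Iurlano~\cite{BI} removed the smallness of the friction coefficient in two dimensions. They obtained solutions in $H^1$ for every $f$ in the isotropic case, and under a condition $f|\alpha|<1$ in the anisotropic case, where $\alpha$ is determined by the elastic moduli and the normal. Nonlinear stress-strain laws have also been considered with small friction, but with linearized kinematics (see, for example,~\cite{TT}). In the absence of friction, $H^2$ regularity was proved by Kinderlehrer~\cite{Kin} and H\"older continuity of the gradient by Schumann~\cite{Schu}.

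At finite strain, Ciarlet and Ne\v{c}as~\cite{CN} proved that polyconvex energies have minimizers under a unilateral constraint. Contact forces were then studied by Schuricht~\cite{Schur} and, for second-gradient materials, by Palmer and Healey~\cite{PH} and by \v{C}e\v{s}\'ik, Gravina and Kampschulte~\cite{CGK}. All these works concern frictionless contact. For first-gradient materials, the classical way to solve the equilibrium equations themselves is the implicit function theorem (see~\cite[Chapter~6]{Cia} and~\cite{Val}). It requires small loads and no junction between Dirichlet and Neumann conditions, and it does not apply to the nonsmooth conditions~\eqref{eq:contact}. We know of no existence theorem for problem~\eqref{eq:pb}, even when both the loads and the friction coefficient are small.

We prove that problem~\eqref{eq:pb} has a solution in $C^1(\overline\Omega)\cap H^2(\Omega)$ under the same two restrictions as in the contact-free theory (Theorem~\ref{thm:exist}). No bound on $f$ is needed for isotropic materials, and $f|\alpha|<1$ suffices in general. Under the same condition on $f$, we prove that \emph{every} weak solution of the linear problem has this regularity near the contact boundary, whatever the size of the loads (Theorem~\ref{thm:reg}). Unbounded pressures can occur as soon as $f|\alpha|>1$ (Proposition~\ref{thm:sharp}). Large loads at finite strain, uniqueness and the three-dimensional problem are not addressed.

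\subsection{Strategy of proof and organization of the article}
\label{sec:strat}

To treat finite elasticity as a perturbation, one needs an estimate of $\nabla u$, for the linear frictional problem, in a Banach algebra on which singular integrals are bounded. The usual choices are $C^{0,\gamma}$ and $W^{1,r}$ with $r>2$. The following model, which serves only as motivation, indicates that they are not suitable. On the real line, with a constant friction threshold $b$, the equation $(-\partial_x^2)^{1/2}s=\tau$ has the formal stick-slip solution:
\[
s=0,\quad\tau=-\tfrac{2b}{\pi}\arcsin\tfrac xc\quad(|x|<c),\qquad
s'=\tfrac{2b}{\pi}\operatorname{arccosh}\tfrac{|x|}{c},\quad\tau=-b\sgn x\quad(|x|>c).
\]
If $c\to0$ and $b=1/|\log c|$, then $s'$ stays bounded on $[-1,1]$, but it has no uniform modulus of continuity. It does have bounded variation, because $s$ is convex where it is positive and concave where it is negative. This points to spaces with the scaling of $W^{2,1}(\R)$, and the Besov space $B^2_{1,1}$ has all the required properties.

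The convexity seen in this model is general. The gap $v$ is, to leading order, the logarithmic potential of a nonnegative measure that vanishes where $v>0$. It is therefore convex there, up to the data. This property of potentials is classical in the theory of equilibrium measures~\cite[Chapter~IV]{ST}. We show that it implies a bound in $B^2_{1,1}$, however complicated the zero set is. For the slip, we use the two measures $fp\pm\tau$, which are nonnegative and vanish where $\pm s>0$. Once $v$ is under control, the pressure can be eliminated, and $\pm s$ becomes a potential of $fp\pm\tau$ whose kernel again has the right sign. The same bound then applies to $s$.

To construct solutions, we also have to pass to the limit in a penalty approximation. Here we use an observation of Ballard and Iurlano~\cite[Section~2.3]{BI}: a pressure of finite energy has no atoms, so the jump of the Neumann-to-Dirichlet kernel across the diagonal does not obstruct weak convergence. We apply it in the form familiar from the theory of vortex sheets~\cite{Del,Scho}. The coefficient $\alpha$ and the use of the oblique traction $p+\alpha\tau$ are also due to~\cite[Section~3]{BI}.

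Section~\ref{sec:finite} deals with finite elasticity. The boundary operators are introduced in Subsection~\ref{sec:prelim}. The existence theorem is deduced from the Besov estimate in Subsection~\ref{sec:exist}, and this estimate is proved in Subsection~\ref{sec:key}. Section~\ref{sec:linear} deals with linear elasticity and contains the counterexample and the regularity theorem. The standard results that we use are stated in Appendix~A and are referred to as (A1)--(A6).

\section{The case of finite elasticity}
\label{sec:finite}

\subsection{Function spaces and boundary operators}
\label{sec:prelim}

We write $B^r$ for the Besov space $B^r_{1,1}$, of scalar or vector functions, and we set $X:=B^3(\Omega)$. One has:
\[
X\subset W^{3,1}(\Omega)\subset H^2(\Omega)\cap C^1(\overline\Omega),\qquad B^1(\Gamma)\subset W^{1,1}(\Gamma).
\]
On $\Gamma$, the notation $|x-y|$ stands for the arc-length distance, with the value $1$ for points in different components. Arcs are open, shorter than half of their component, and identified with intervals. Functions on $\Gamma$ are defined pointwise as the limit of their averages over $\left]x-r,x+r\right[$ as $r\to0$, wherever this limit exists. We set $t^\pm:=\max\{\pm t,0\}$.

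Let $E$ be a smooth field of invertible $2\times2$ matrices on $\Gamma$. For problem~\eqref{eq:pb}, we take $E(x):=D\Psi(x)$. Given $\lambda=(\tau,p)\in H^{-1/2}(\Gamma)$, we define $\cP\lambda\in V$ and $\cK\lambda\in H^{1/2}(\Gamma)$ by:
\[
\forall\zeta\in V,\quad a(\cP\lambda,\zeta)=\langle\lambda,E\zeta_{|\Gamma}\rangle,\qquad\qquad\cK\lambda:=E\,(\cP\lambda)_{|\Gamma}.
\]

\begin{prop}
\label{thm:ND}
The operator $\cK$ is a real classical pseudodifferential operator of order $-1$, and:
\begin{equation}
\label{eq:Kcoer}
\langle\lambda,\cK\lambda\rangle\geq c\,\|\lambda\|_{H^{-1/2}}^2
\end{equation}
for some $c>0$. Its principal symbol $m(x,\xi)$ is Hermitian and positive definite, with real part $S(x)/|\xi|$ for a smooth symmetric matrix field $S$. If $\Lambda(x)$ is an isotropic elasticity tensor, then $S(x)$ is a multiple of $E(x)E(x)^T$.
\end{prop}

\noindent\textbf{Proof.} The first claim is part of (A5). Since traces on $\Gamma$ can be lifted to $V$, we have $\|\lambda\|_{H^{-1/2}}\leq C\|\cP\lambda\|_{H^1}$. As $\langle\lambda,\cK\lambda\rangle=a(\cP\lambda,\cP\lambda)$, this gives~\eqref{eq:Kcoer}. The symmetry of $a$ makes $\cK$ self-adjoint, so that $m$ is Hermitian. Testing~\eqref{eq:Kcoer} with localized oscillating functions shows that $m$ is positive definite. As $\cK$ is real, $m(x,-\xi)=\overline{m(x,\xi)}$, which gives the form of the real part. Finally, $E^{-1}mE^{-T}$ is the Neumann-to-Dirichlet symbol of the tangent half-plane with frozen moduli. In the isotropic case, its real part is a multiple of the identity, by Flamant's solution (see~\cite[Section~3.1]{BI}).\qed

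We set:
\[
\alpha:=S_{12}/S_{22}\in C^\infty(\Gamma).
\]
At a point where $g=0$, the body is tangent to the obstacle, and the rows of $D\Psi$ are a tangent and a normal vector of equal lengths. There, $|\alpha|$ coincides with the quantity introduced in~\cite{BI}, and \emph{$\alpha=0$ if the material is isotropic}.

\begin{lemm}
\label{thm:kernel}
Let $\cL$ be a real scalar classical pseudodifferential operator of order $-1$ on $\Gamma$, whose principal symbol has real part $\pi\omega(x)/|\xi|$. Its kernel $L(x,y)$ is smooth off the diagonal, the function $L(x,y)+\omega(y)\log|x-y|$ is bounded, and, near the diagonal:
\[
\partial_x^jL=O\bigl(|x-y|^{-j}\bigr)\quad(j\geq1),\qquad\partial_x^2L=\frac{\omega(y)}{|x-y|^2}+O\bigl(|x-y|^{-1}\bigr).
\]
\end{lemm}

\noindent\textbf{Proof.} In dimension one, a term of degree $-j$ in the symbol is a combination of $\xi^{-j}\sgn\xi$ and $\xi^{-j}$. Up to a smooth function, its kernel is a combination of $(x-y)^{j-1}\log|x-y|$ and $(x-y)^{j-1}\sgn(x-y)$. In particular, $\pi/|\xi|$ corresponds to $-\log|x-y|$. By Borel summation, $L=-L_1\log|x-y|+L_2\sgn(x-y)+L_3$ near the diagonal, where the $L_i(x,y)$ are smooth and $L_1(y,y)=\omega(y)$. The claims follow.\qed

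\begin{lemm}
\label{thm:pot}
Let $q$ be a finite nonnegative measure without atoms, on $\Gamma$ or on an arc. Let $K(x,y)$ be a Borel function, continuous in $x$ for $x\neq y$. Assume that $K(x,y)+\omega(y)\log|x-y|$ is bounded for some bounded Borel function $\omega\geq0$. Then:
\[
Kq(x):=\int K(x,y)\dd q(y)
\]
is the sum of a continuous function and of $U(x):=-\int\log|x-y|\,\omega(y)\dd q(y)$. It is lower semicontinuous with values in $\left]-\infty,+\infty\right]$, and it is the limit of its averages at every point.
\end{lemm}

\noindent\textbf{Proof.} As $q$ has no atoms, $Kq-U$ is continuous by dominated convergence. Fatou's lemma shows that $U$ is lower semicontinuous. The average of $-\log|\cdot-y|$ over $\left]x-r,x+r\right[$ is bounded below, is at most $-\log|x-y|+C$, and tends to $-\log|x-y|$. The last claim follows by dominated convergence if $U(x)<\infty$, and by Fatou's lemma otherwise.\qed

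\begin{defi}
\label{thm:weak}
Let $\varphi=(s,v)\in H^{1/2}(\Gamma)$ and $\lambda=(\tau,p)\in H^{-1/2}(\Gamma)$, and set $q_\pm:=fp\pm\tau$. We call $(\varphi,\lambda)$ a \emph{contact pair} if:
\[
v\geq0,\qquad p\geq0,\qquad q_\pm\geq0,\qquad\langle p,v\rangle=\langle q_+,s^+\rangle=\langle q_-,s^-\rangle=0.
\]
\end{defi}

As $\tau s+fp|s|=q_+s^++q_-s^-$, this is the usual weak form of~\eqref{eq:contact}. By (A6), $p$ and $q_\pm$ are finite measures without atoms, and the three equalities are equivalent to:
\begin{equation}
\label{eq:ae}
v=0\quad p\text{-a.e.},\qquad\qquad\pm s\leq0\quad q_\pm\text{-a.e.}
\end{equation}
Moreover, $\tau=\theta p$ for a Borel function $\theta$ with $|\theta|\leq f$.

\subsection{Existence under small loads}
\label{sec:exist}

The existence proof relies on the following estimate, which is proved in Subsection~\ref{sec:key}.

\begin{theo}
\label{thm:key}
Assume that $f|\alpha|<1$ on $\Gamma$. Let $(\varphi,\lambda)$ be a contact pair and set $G:=\varphi-\cK\lambda$. If $I'\Subset I_0$ are arcs and $G\in B^2(I_0)$, then:
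\[
\|\varphi\|_{B^2(I')}+\|\lambda\|_{B^1(I')}\leq C\bigl(\|G\|_{B^2(I_0)}+\|G\|_{H^{1/2}(\Gamma)}\bigr),
\]
where $C$ depends only on $\cK$, $f$ and the arcs. In particular, if $G\in B^2(\Gamma)$, then $\|\lambda\|_{B^1(\Gamma)}\leq C\|G\|_{B^2(\Gamma)}$.
\end{theo}

Contact pairs will be obtained by penalization. With $\vartheta(t):=\max\{-1,\min\{t,1\}\}$ and $\varepsilon>0$, we set:
\[
b_\varepsilon(s,v):=\frac{\min\{v^-,1\}}{\varepsilon}\,\bigl(-f\,\vartheta(s/\varepsilon),\,1\bigr).
\]
This function is bounded and Lipschitz continuous, and $b_\varepsilon(\varphi)\cdot\varphi\leq0$.

\begin{prop}
\label{thm:closure}
Assume that $f|\alpha|<1$ on $\Gamma$. Let $\varphi_\varepsilon=G_\varepsilon+\cK\lambda_\varepsilon$ with $\lambda_\varepsilon=b_\varepsilon(\varphi_\varepsilon)$. If $G_\varepsilon\to G$ in $B^2(\Gamma)$ and $\lambda_\varepsilon\rightharpoonup\lambda$ in $H^{-1/2}(\Gamma)$ along a sequence $\varepsilon\to0$, then $(G+\cK\lambda,\lambda)$ is a contact pair.
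\end{prop}

\noindent\textbf{Proof.} Set $\varphi=(s,v):=G+\cK\lambda$. The nonnegative measures $p_\varepsilon$ and $q_{\pm,\varepsilon}:=fp_\varepsilon\pm\tau_\varepsilon$ have bounded masses. They therefore converge weakly-* to $p$ and $q_\pm$, which are nonnegative and have no atoms. Since $\varphi_\varepsilon\to\varphi$ in $L^2$ and $\int_\Gamma\min\{v_\varepsilon^-,1\}=\varepsilon\,p_\varepsilon(\Gamma)\to0$, we have $v\geq0$. It remains to prove~\eqref{eq:ae}.

For $|\theta|\leq f(y)$, the second component of $S(y)(\theta,1)$ is $S_{22}(1+\alpha\theta)\geq c>0$. Hence, if the constant $\beta>0$ is large enough, each of the vectors $e=(0,1)$ and $e=(\pm1,\beta)$ satisfies $e\cdot S(y)(\theta,1)\geq0$. We associate the measure $q_\varepsilon:=\chi p_\varepsilon$ with the first vector and $q_\varepsilon:=\chi q_{\pm,\varepsilon}$ with the others, where $\chi\geq0$ is any continuous function. Let $q$ be the limit of $q_\varepsilon$. By the definition of $b_\varepsilon$, we have $e\cdot\varphi_\varepsilon\leq\varepsilon$ wherever $q_\varepsilon>0$.

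By Lemma~\ref{thm:kernel}, the kernel of $\cK$ is $-\pi^{-1}S(y)\log|x-y|+R(x,y)$, where $R$ is bounded and is continuous off the diagonal. With $\nu_\varepsilon:=\pi^{-1}e\cdot S\lambda_\varepsilon\geq0$, we obtain:
\[
\int e\cdot G_\varepsilon\dd q_\varepsilon-\iint\log|x-y|\dd\nu_\varepsilon(y)\dd q_\varepsilon(x)+\iint e\cdot R(x,y)\dd\lambda_\varepsilon(y)\dd q_\varepsilon(x)\leq\varepsilon\,q_\varepsilon(\Gamma).
\]
The first term converges, because $G_\varepsilon\to G$ uniformly. The second one is lower semicontinuous, because the nonnegative measures $\nu_\varepsilon\otimes q_\varepsilon$ converge weakly-* and $-\log|x-y|$ is lower semicontinuous and bounded below. For the third one, we have $|\lambda_\varepsilon|\otimes q_\varepsilon\leq Cp_\varepsilon\otimes p_\varepsilon$ and:
\[
\limsup_{\varepsilon\to0}\,(p_\varepsilon\otimes p_\varepsilon)\{|x-y|\leq r\}\leq(p\otimes p)\{|x-y|\leq r\}.
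\]
The right-hand side tends to $0$ with $r$, as $p$ has no atoms. So a neighborhood of the diagonal can be cut off with a small error, and the third term converges.

By Lemma~\ref{thm:pot}, the function $e\cdot\cK\lambda$ is given at every point by its integral representation. We have thus proved that $\int e\cdot\varphi\dd q\leq0$. Since $\chi$ is arbitrary, $v\leq0$ holds $p$-a.e.\ and $\pm s+\beta v\leq0$ holds $q_\pm$-a.e. As $v\geq0$, this gives~\eqref{eq:ae}.\qed

In the rest of this subsection, $E=D\Psi$ and we assume only that:
\begin{equation}
\label{eq:cond}
f|\alpha|<1\quad\text{on }\{g=0\}.
\end{equation}
The size of the data is measured by:
\[
\delta:=\|F\|_{B^1(\Omega)}+\|T\|_{B^1(\Gamma)}+\|u_0\|_{B^2(\Gamma_U)}+\|w\|_{B^2(\Gamma)}.
\]
The initial gap is not small, but it can be truncated.

\begin{lemm}
\label{thm:gap}
There are nonnegative functions $g_\eta\in C^\infty(\Gamma)$, $0<\eta<1$, such that $g_\eta=g$ on $\{g\leq\eta^2\}$, $g_\eta\geq\eta^2$ elsewhere, and $\|g_\eta\|_{B^2(\Gamma)}\to0$ as $\eta\to0$.
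\end{lemm}

\noindent\textbf{Proof.} Take $g_\eta:=\eta^2\Theta(g/\eta^2)$, where $\Theta$ is smooth and nondecreasing, $\Theta(t)=t$ for $t\leq1$, and $\Theta$ is constant for $t\geq2$. Then:
\[
g_\eta'''=\Theta'g'''+3\eta^{-2}\Theta''g'g''+\eta^{-4}\Theta'''(g')^3.
\]
The last two terms vanish outside $\{\eta^2<g<2\eta^2\}$, a set whose length $l_\eta$ tends to $0$. They are $O(1/\eta)$ on that set, because the smooth nonnegative function $g$ satisfies $|g'|^2\leq Cg$. Hence $\|g_\eta\|_{W^{3,1}}\leq C(1+l_\eta/\eta)$, while $\|g_\eta\|_{L^1}\leq C\eta^2$. The interpolation inequality in (A1) gives $\|g_\eta\|_{B^2}\leq C(\eta+l_\eta)^{2/3}$.\qed

We fix a smooth function $\tilde f\geq0$ which equals $f$ near $\{g=0\}$ and satisfies $\tilde f|\alpha|<1$ on the whole of $\Gamma$. The \emph{truncated problem} is problem~\eqref{eq:pb} with $\tilde f$ in place of $f$, and with~\eqref{eq:sv} replaced by:
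\begin{equation}
\label{eq:svtrunc}
\varphi=(s,v):=\Psi(x+u)-\Psi(x)+(-w,g_\eta).
\end{equation}

\begin{prop}
\label{thm:trunc}
There are constants $c,C>0$, independent of $\eta$ and of the data $F,T,u_0,w$, with the following property. If $0<\rho\leq c$ and $\delta+\|g_\eta\|_{B^2}\leq c\rho$, then the truncated problem has a solution with $\|u\|_X+\|\lambda\|_{B^1(\Gamma)}\leq C\rho$.
\end{prop}

\noindent\textbf{Proof.} Contact pairs and $b_\varepsilon$ are understood here with the coefficient $\tilde f$.

\step{1}{Reduction to a linear problem with quadratic right-hand sides.}
For a small matrix $H$ and a small vector $u$, we set:
\begin{align*}
N_1(x,H)&:=P(x,\mathrm{Id}+H)-\Lambda(x)H,\\
N_2(x,u)&:=\Psi(x+u)-\Psi(x)-E(x)u,\\
N_3(x,u)&:=E(x)^TD\Psi(x+u)^{-T}-\mathrm{Id}.
\end{align*}
We multiply these functions by cut-off functions of $H$ and $u$, equal to $1$ near the origin, so that they become globally defined and smooth. At the origin, $N_1$ and $N_2$ vanish to second order and $N_3$ to first order. Given $u\in X$, let $z[u]\in X$ be the solution, provided by (A5), of:
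\begin{align*}
&\dive\sigma(z)+F+\dive N_1=0&&\text{in }\Omega,\qquad z=u_0\quad\text{on }\Gamma_U,\\
&\sigma(z)n+kz=T-N_1n-N_3\bigl(\sigma(u)n+N_1n+ku-T\bigr)&&\text{on }\Gamma,
\end{align*}
where $N_1=N_1(\cdot,\nabla u)$ and $N_3=N_3(\cdot,u)$. We also set:
\[
G[u]:=Ez[u]_{|\Gamma}+N_2(\cdot,u)+(-w,g_\eta).
\]
Suppose that $u=z[u]+\cP\lambda$, and that $u$ is small enough for the cut-offs to be inactive. Then the first two equations of~\eqref{eq:pb} hold. The condition on $\Gamma$ reads $(\mathrm{Id}+N_3)(Pn+ku-T)=E^T\lambda$, which is~\eqref{eq:trac}. Moreover, $G[u]+\cK\lambda$ is the function~\eqref{eq:svtrunc}. It therefore suffices to find such $u$ and $\lambda$ for which $(G[u]+\cK\lambda,\lambda)$ is a contact pair.

By (A1), (A3), (A5) and Taylor's formula, the maps $z:X\to X$ and $G:X\to B^2(\Gamma)$ are continuous, and $\|z[\bar u]\|_X+\|G[\bar u]\|_{B^2}\leq C(\|\bar u\|_X^2+\delta+\|g_\eta\|_{B^2})$ for $\|\bar u\|_X\leq1$. Combining this with Theorem~\ref{thm:key} and (A5), we get the following. If $\|\bar u\|_X\leq1$, if $(G[\bar u]+\cK\lambda,\lambda)$ is a contact pair, and if $u=z[\bar u]+\cP\lambda$, then:
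\begin{equation}
\label{eq:apriori}
\|u\|_X+\|\lambda\|_{B^1}\leq C_0\bigl(\|\bar u\|_X^2+\delta+\|g_\eta\|_{B^2}\bigr).
\end{equation}

\step{2}{The problem with mollified nonlinear terms.}
Let $J_i$, $i\geq1$, consist of an extension to $\R^2$ which is bounded on both $H^1$ and $B^3$, a mollification at scale $1/i$, and the restriction to $\Omega$. Then $J_i:H^1(\Omega)\to X$ is compact, $\|J_iu-u\|_{L^2}\leq C\|u\|_{H^1}/i$, and $\|J_iu\|_X\leq C_1\|u\|_X$ with $C_1$ independent of $i$. We take $c$ so small that $C_1c\leq1$ and $C_0(C_1^2+1)c\leq1$. Let $\Pi$ be the radial retraction of $X$ onto its closed ball of radius $C_1\rho$.

For fixed $i$ and $\varepsilon$, consider the map:
\[
(u,\varphi)\mapsto\Bigl(z[\Pi J_iu]+\cP b_\varepsilon(\varphi),\;G[\Pi J_iu]+\cK b_\varepsilon(\varphi)\Bigr).
\]
It is continuous from $H^1(\Omega)\times L^2(\Gamma)$ into itself. Its range is relatively compact, because $\Pi$ and $b_\varepsilon$ are bounded and the embeddings $X\subset H^1$, $B^2\subset L^2$ and $L^2\subset H^{-1/2}$ are compact. Schauder's theorem gives a fixed point $(u_\varepsilon,\varphi_\varepsilon)$. We set $\lambda_\varepsilon:=b_\varepsilon(\varphi_\varepsilon)$. From $\langle\lambda_\varepsilon,\varphi_\varepsilon\rangle\leq0$ and~\eqref{eq:Kcoer}, we get:
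\[
\|\lambda_\varepsilon\|_{H^{-1/2}}\leq C\,\|G[\Pi J_iu_\varepsilon]\|_{H^{1/2}}\leq C.
\]
Along a sequence $\varepsilon\to0$, we thus have $\lambda_\varepsilon\rightharpoonup\lambda_i$ in $H^{-1/2}$ and $u_\varepsilon\rightharpoonup u_i$ in $H^1$. Then $\Pi J_iu_\varepsilon\to\bar u_i:=\Pi J_iu_i$ strongly in $X$, and $u_i=z[\bar u_i]+\cP\lambda_i$. By Proposition~\ref{thm:closure}, $(G[\bar u_i]+\cK\lambda_i,\lambda_i)$ is a contact pair. Estimate~\eqref{eq:apriori} now gives:
\[
\|u_i\|_X+\|\lambda_i\|_{B^1}\leq C_0(C_1^2\rho^2+c\rho)\leq\rho.
\]
In particular, the retraction is inactive: $\bar u_i=J_iu_i$.

\step{3}{Removal of the mollification.}
The sequences $u_i$ and $\bar u_i$ are bounded in $W^{3,1}(\Omega)\subset C^1(\overline\Omega)$, and their difference tends to $0$ in $L^2$. Along a subsequence, they converge in $W^{2,1}(\Omega)$ to the same limit $u$, and $\lambda_i\to\lambda$ in $L^2(\Gamma)$. By (A1), $\|u\|_X+\|\lambda\|_{B^1}\leq C\rho$. The uniformly bounded functions $\bar u_i$ and $\nabla\bar u_i$ converge in $L^2(\Omega)$, and their traces converge in $L^2(\Gamma)$. The weak formulation of the problem defining $z$ then shows that $z[\bar u_i]\to z[u]$ in $H^1$. Hence $u=z[u]+\cP\lambda$, and $G[\bar u_i]+\cK\lambda_i\to G[u]+\cK\lambda$ in $L^2(\Gamma)$. The conditions~\eqref{eq:contact} hold pointwise for each $i$. They hold almost everywhere in the limit, and thus everywhere by continuity. Finally, the cut-offs are inactive if $c$ is small enough.\qed

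It remains to remove the truncation. This gives our main result.

\begin{theo}
\label{thm:exist}
Let the body, the obstacle and the friction coefficient be as in Subsection~\ref{sec:form}. Assume that the material is isotropic or, more generally, that~\eqref{eq:cond} holds. For every $\rho_0>0$, there is $\delta_0>0$ such that, whenever:
\[
\|F\|_{B^1(\Omega)}+\|T\|_{B^1(\Gamma)}+\|u_0\|_{B^2(\Gamma_U)}+\|w\|_{B^2(\Gamma)}\leq\delta_0,
\]
problem~\eqref{eq:sv}--\eqref{eq:pb} has a solution with:
\[
u\in B^3(\Omega)\subset H^2(\Omega)\cap C^1(\overline\Omega),\qquad\|u\|_{B^3(\Omega)}\leq\rho_0,\qquad\tau,p\in B^1(\Gamma)\subset W^{1,1}(\Gamma).
\]
The equilibrium equation holds almost everywhere and the boundary conditions hold at every point. The deformation $x\mapsto x+u(x)$ is injective on $\overline\Omega$, has positive Jacobian, and maps no point of $\overline\Omega$ into the obstacle.
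\end{theo}

\noindent\textbf{Proof.} We choose first $\rho$, then $\eta$, and then $\delta_0\leq1$. Let $(u,\lambda)$ be given by Proposition~\ref{thm:trunc}, so that $\|u\|_{C^1}+\|\lambda\|_{C^0}\leq C\rho$. Let $\tilde u_0$ be a lifting of $u_0$ which vanishes on $\Gamma$ and satisfies $\|\tilde u_0\|_{H^1}\leq C\delta$. Testing the equations with $u-\tilde u_0\in V$ gives:
\[
a(u,u-\tilde u_0)+\int_\Omega N_1:\nabla(u-\tilde u_0)=\int_\Omega F\cdot(u-\tilde u_0)+\int_\Gamma T\cdot u+\int_\Gamma\lambda\cdot D\Psi(x+u)\,u.
\]
Here $|N_1|\leq C\rho|\nabla u|$, and $D\Psi(x+u)u=\varphi+(w,-g_\eta)+O(|u|^2)$ by~\eqref{eq:svtrunc}. As $\lambda\cdot\varphi\leq0$ and $pg_\eta\geq0$, the coercivity of $a$ yields:
\[
\|u\|_{H^1}^2\leq C\delta+C\rho\,\|u\|_{H^1}^2,
\]
with $C$ independent of $\eta$. We fix $\rho$ so small that the last term can be absorbed, that $\|u\|_X\leq\rho_0$, and that $u$ has Lipschitz constant at most $1/2$ on $\overline\Omega$. The deformation is then injective with positive Jacobian. Next we fix $\eta$ such that $\|g_\eta\|_{B^2}\leq c\rho/2$ and $\tilde f=f$ on $\{g\leq\eta^2\}$.

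The bound $\|u\|_{H^1}^2\leq C\delta$ and the Lipschitz bound show that $\|u\|_{C^0}\to0$ as $\delta\to0$. We can therefore take $\delta_0\leq c\rho/2$ so small that $|\Psi_2(x+u)-\Psi_2(x)|<\eta^2$ on $\Gamma$ and $\Psi_2(x+u)>0$ on $\Gamma_U$. On $\{g\leq\eta^2\}$, the truncated conditions are the original ones. On $\{g>\eta^2\}$, both the truncated gap and the true gap are positive, so that $\lambda=0$ and~\eqref{eq:contact} holds again. Thus $(u,\lambda)$ solves problem~\eqref{eq:pb}. Finally, $x\mapsto\Psi_2(x+u(x))$ has no critical point and is nonnegative on $\partial\Omega$. It is therefore nonnegative on $\overline\Omega$.\qed

\begin{rem}
The function $\Psi_1(x+u)-\Psi_1(x)$ is $O(\rho_0)$ in $B^2(\Gamma)$, so it can serve as the datum $w$ of the next time step. Any given finite number of steps can thus be solved for sufficiently small loads. Also, the reference configuration may be any smooth, finitely strained equilibrium under dead loads that satisfies~\eqref{eq:coer} and carries no contact force. Indeed, its prestress is removed by subtracting from $W$ a term that is linear in $A$. Condition~\eqref{eq:cond} then refers to the tangent moduli of that equilibrium.
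\end{rem}

\subsection{Proof of Theorem~\ref{thm:key}}
\label{sec:key}

The core of the proof is a statement about functions of one real variable.

\begin{defi}
\label{thm:adm}
Let $I_0$ be a bounded open interval and $\kappa\geq1$. A Borel function $K$ on $I_0\times I_0$, of class $C^3$ in $x$ for $x\neq y$, is a \emph{$\kappa$-admissible kernel} if, for some Borel function $\omega:I_0\to[1/\kappa,\kappa]$ and all $x\neq y$:
\begin{align}
&\bigl|K(x,y)+\omega(y)\log|x-y|\bigr|\leq\kappa,\label{eq:K1}\\
&|\partial_x^jK(x,y)|\leq\kappa\,|x-y|^{-j}\qquad(j=1,2,3),\label{eq:K2}\\
&\partial_x^2K(x,y)\geq\kappa^{-1}|x-y|^{-2}-\kappa.\label{eq:K3}
\end{align}
\end{defi}

No regularity in $y$ is required. This will allow the kernel to contain the unknown ratio $\theta=\tau/p$.

\begin{lemm}
\label{thm:convex}
Let $I'\Subset I\subset I_0$ be open intervals and let $\psi:I\to\R$ be continuous. Set $O_\vs:=\{\vs\psi>0\}$ for $\vs=\pm1$, and let $\Sigma$ be a nonempty set of signs containing every $\vs$ for which $O_\vs\neq\varnothing$. Assume that, for each $\vs\in\Sigma$:
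\[
\vs\psi=G_\vs+K_\vs q_\vs\quad\text{on }I,\qquad\qquad q_\vs(O_\vs)=0,
\]
where $G_\vs\in B^2(I)$, $K_\vs$ is $\kappa$-admissible, and $q_\vs$ is a finite nonnegative measure on $I_0$ without atoms. Then:
\[
\|\psi\|_{B^2(I')}\leq CM,\qquad M:=\sum_{\vs\in\Sigma}\bigl(\|G_\vs\|_{B^2(I)}+q_\vs(I_0)\bigr),
\]
where $C$ depends only on $\kappa$ and the intervals.
\end{lemm}

\noindent\textbf{Proof.} By~\eqref{eq:K1}, $\|\psi\|_{L^1(I)}\leq CM$. We fix an open interval $I''$ with $I'\Subset I''\Subset I$. For $\vs\in\Sigma$ and $x\in O_\vs$, we set:
\[
\mu_\vs(x):=\int\frac{{\rm d}q_\vs(y)}{|x-y|^2}.
\]

\step{1}{Two consequences of convexity.}
Let $H_\vs$ be a convex function on $I$ with $H_\vs''=|G_\vs''|+\kappa\,q_\vs(I_0)$. As $B^2\subset W^{2,1}$, we have $\|H_\vs''\|_{L^1(I)}\leq CM$. Consider the continuous function $\Phi:=(\vs\psi)^++H_\vs$. On the open set $O_\vs$, which carries no mass, we can differentiate under the integral sign, and~\eqref{eq:K3} gives $\Phi''\geq\mu_\vs/\kappa$ there. Also, $\Phi\geq H_\vs$, with equality outside $O_\vs$.

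We claim that $\Phi$ is convex on $I$. Otherwise, there is an affine function $l$ such that $\Phi-l$ vanishes at the ends of some interval $[x_1,x_2]\subset I$ and has a positive maximum on it. Let $x_*$ be the leftmost maximum point. It is not in $O_\vs$, where $\Phi$ is locally convex. Hence the convex function $H_\vs-l\leq\Phi-l$ attains the same positive maximum at the interior point $x_*$, and is therefore constant on $[x_1,x_2]$. This contradicts $(\Phi-l)(x_1)=0$.

So $\Phi''$ is a nonnegative measure. Let $\chi\in C_c^\infty(I)$ be nonnegative and equal to $1$ on $I''$. Then:
\begin{equation}
\label{eq:mass}
\int_{O_\vs\cap I''}\mu_\vs\leq\kappa\,\langle\Phi'',\chi\rangle=\kappa\int_I\bigl((\vs\psi)^+\chi''+H_\vs''\chi\bigr)\leq CM.
\end{equation}
Next, let $J\Subset I$ be a connected component of $O_\vs$. As $\psi$ vanishes at the ends of $J$, the function $\Phi$ lies below the chord of $H_\vs$ over $J$. Therefore:
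\begin{equation}
\label{eq:height}
\sup_J|\psi|\leq|J|\int_JH_\vs''.
\end{equation}

\step{2}{Splitting of the third differences.}
Take $h_0>0$ such that the $20h_0$-neighborhood of $I'$ is contained in $I''$. By (A2), it suffices to prove that:
\begin{equation}
\label{eq:goal}
\int_0^{h_0}\!\!\int_{I'}|\Delta_h^3\psi(x)|\dd x\,\frac{{\rm d}h}{h^3}\leq CM.
\end{equation}
We call $x$, $x+h$, $x+2h$ and $x+3h$ the \emph{nodes} of $(x,h)$. Let $\mathscr{J}$ be the family of the connected components of $\{\psi\neq0\}\cap I''$. For $z\in J\in\mathscr{J}$, let $d(z)$ be the distance from $z$ to $\partial J$. Every pair $(x,h)$ falls in at least one of the following cases.
\begin{itemize}
\item[(a)] Every $J\in\mathscr{J}$ containing a node has length $|J|\leq h$.
\item[(b)] Some node $z\in J\in\mathscr{J}$ satisfies $d(z)>6h$.
\item[(c)] Some node $z\in J\in\mathscr{J}$ satisfies $d(z)\leq6h$ and $|J|>h$.
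\end{itemize}
In cases (b) and (c), we use the representation of $\psi$ associated with the sign $\vs$ of $\psi$ on $J$. It is valid at all four nodes, whatever the sign of $\psi$ there. By (A2), the functions $G_\vs$ contribute at most $CM$ to~\eqref{eq:goal} altogether. So only $\Delta_h^3(K_\vs q_\vs)$ has to be estimated in these two cases.

\step{3}{Case (a): short components.}
The components containing a node are compactly contained in $I''$, so that~\eqref{eq:height} applies to them. We bound $|\Delta_h^3\psi(x)|$ by three times the sum of the values of $|\psi|$ at the nodes. The contribution to~\eqref{eq:goal} is then at most:
\[
C\sum_{J\Subset I''}\int_J|\psi|\int_{|J|}^\infty\frac{{\rm d}h}{h^3}\leq C\sum_{J\Subset I''}\frac{\sup_J|\psi|}{|J|}\leq CM.
\]

\step{4}{Case (b): the interior of a component.}
All the nodes are within $d(z)/2$ of $z$, while $|y-z|\geq d(z)$ for $q_\vs$-almost every $y$. By~\eqref{eq:K2}:
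\[
|\Delta_h^3(K_\vs q_\vs)(x)|\leq Ch^3\int\frac{{\rm d}q_\vs(y)}{|z-y|^3}\leq Ch^3\,\frac{\mu_\vs(z)}{d(z)}.
\]
For each of the four possible nodes, we take $z$ as the variable in place of $x$, and we integrate first over $0<h<d(z)/6$. The contribution to~\eqref{eq:goal} is at most $C\sum_\vs\int_{O_\vs\cap I''}\mu_\vs$, which is bounded by~\eqref{eq:mass}.

\step{5}{Case (c): the ends of a component.}
One end $x_J$ of $J$ satisfies $|x-x_J|\leq9h$. Let $y\in I_0$ and $r:=|y-x_J|>0$. We claim that:
\begin{equation}
\label{eq:end}
\int_{I'\cap\{|x-x_J|\leq9h\}}\bigl|\Delta_h^3K_\vs(\cdot,y)(x)\bigr|\dd x\leq Ch\min\Bigl\{1,\frac{h^2}{r^2}\Bigr\}.
\end{equation}
If $r>24h$, the whole interval $[x,x+3h]$ is at distance at least $r/2$ from $y$, and~\eqref{eq:K2} bounds the integrand by $Ch^3/r^3$. If $r\leq24h$, we add to $K_\vs(\cdot,y)$ the constant $\omega(y)\log h$, which does not change its differences. By~\eqref{eq:K1}, the new function is bounded by $\kappa+\kappa\bigl|\log(|\cdot-y|/h)\bigr|$, whose integral over $\{|\cdot-y|\leq36h\}$ is $Ch$. This proves~\eqref{eq:end}.

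With $\ell:=|J|$, we have:
\[
\int_0^\ell\min\Bigl\{1,\frac{h^2}{r^2}\Bigr\}\frac{{\rm d}h}{h^2}\leq\min\Bigl\{\frac{\ell}{r^2},\frac2r\Bigr\}\leq\frac{4\ell}{r(r+\ell)}=4\int_0^\ell\frac{{\rm d}t}{(r+t)^2}\leq4\int_J\frac{{\rm d}z}{|z-y|^2}.
\]
Integrating with respect to $q_\vs$, we find that each end of $J$ contributes at most $C\int_J\mu_\vs$ to~\eqref{eq:goal}. The components are disjoint, so the sum over $J$ is bounded by~\eqref{eq:mass}. This completes the proof of~\eqref{eq:goal}.\qed

\noindent\textbf{Proof of Theorem~\ref{thm:key}.} Set $M:=\|G\|_{B^2(I_0)}+\|G\|_{H^{1/2}(\Gamma)}$, and choose arcs $I'\Subset I_4\Subset I_3\Subset I_2\Subset I_1\Subset I_0$. Since $\langle\lambda,\varphi\rangle=-\langle fp,|s|\rangle\leq0$, inequality~\eqref{eq:Kcoer} gives:
\[
\|\lambda\|_{H^{-1/2}}+\|\varphi\|_{H^{1/2}}+p(\Gamma)+q_\pm(\Gamma)\leq CM.
\]
We denote by $\cK_{ij}$ the entries of $\cK$, by $K_{ij}$ their kernels, and by $G_1,G_2$ the components of $G$.

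\step{1}{The gap.}
We write $\tau=\theta p$ with $|\theta|\leq f$, and we set $K(x,y):=K_{22}(x,y)+\theta(y)K_{21}(x,y)$. Since:
\[
\pi\omega:=S_{22}(1+\alpha\theta)\geq\min_\Gamma S_{22}(1-f|\alpha|)>0,
\]
Lemma~\ref{thm:kernel} shows that $K$ is $\kappa$-admissible on $I_0$, with $\kappa$ independent of $\theta$. The part of $\lambda$ outside $I_0$ generates a smooth function on $\overline{I_1}$. Therefore:
\[
v=\tilde G+K(p_{|I_0})\quad\text{on }I_1,\qquad\|\tilde G\|_{B^2(I_1)}\leq CM.
\]
By Lemma~\ref{thm:pot}, this identity holds at every point of $I_1$, and $v$ is lower semicontinuous there. It is also nonnegative everywhere, being a limit of nonnegative averages. The set $\{v>0\}\cap I_1$ is open, and it is $p$-negligible by~\eqref{eq:ae}. Hence $v=0$ on $I_1\cap\supp p$. The logarithmic potential $U$ of Lemma~\ref{thm:pot} thus has a finite continuous restriction to $I_1\cap\supp p$. By the continuity principle (A6), $U$ and $v$ are continuous on $I_1$. Lemma~\ref{thm:convex} applies with $\Sigma=\{+1\}$, and gives:
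\begin{equation}
\label{eq:vbound}
\|v\|_{B^2(I_2)}\leq CM.
\end{equation}

\step{2}{Elimination of the pressure.}
Let $\vs=\pm1$. Substituting $\tau=\vs(q_\vs-fp)$ in $\varphi=G+\cK\lambda$, we get:
\begin{align}
v-G_2&=\vs\cK_{21}q_\vs+\cM_\vs p,\qquad\qquad\cM_\vs:=\cK_{22}-\vs\cK_{21}f,\label{eq:M}\\
\vs s&=\vs G_1+\cK_{11}q_\vs+(\vs\cK_{12}-\cK_{11}f)\,p,\nonumber
\end{align}
where $f$ stands for the multiplication operator. The principal symbol $m_{22}-\vs fm_{21}$ of $\cM_\vs$ has real part $S_{22}(1-\vs f\alpha)/|\xi|>0$. So $\cM_\vs$ is elliptic and has a real classical parametrix $\cQ_\vs$ of order $1$. The operator $\cT_\vs:=(\vs\cK_{12}-\cK_{11}f)\cQ_\vs$ has order $0$. Solving~\eqref{eq:M} for $p$, we obtain:
\[
\vs s=\bigl[\vs G_1+\cT_\vs(v-G_2)+\mathscr{R}_\vs p\bigr]+\cL_\vs q_\vs,\qquad\cL_\vs:=\cK_{11}-\vs\cT_\vs\cK_{21},
\]
where $\mathscr{R}_\vs$ is a smoothing operator. By~\eqref{eq:vbound} and (A4), the bracket has norm at most $CM$ in $B^2(I_3)$. The real operator $\cL_\vs$ has order $-1$ and principal symbol:
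\[
m_{11}-\frac{(m_{12}-\vs fm_{11})\,m_{21}}{m_{22}-\vs fm_{21}}=\frac{\det m}{m_{22}-\vs fm_{21}}.
\]
The numerator is positive and the denominator has positive real part. So this symbol has positive real part and, by Lemma~\ref{thm:kernel}, the kernel $L_\vs$ of $\cL_\vs$ is admissible on $I_0$.

\step{3}{The slip and the tractions.}
Absorbing the contribution of $\Gamma\setminus I_0$ as in Step~1, we have, for both signs:
\[
\vs s=\tilde G_\vs+L_\vs(q_{\vs|I_0})\quad\text{on }I_3,\qquad\|\tilde G_\vs\|_{B^2(I_3)}\leq CM.
\]
By Lemma~\ref{thm:pot}, these identities hold at every point of $I_3$, and both $s$ and $-s$ are lower semicontinuous with values in $\left]-\infty,+\infty\right]$. Hence $s$ is finite and continuous on $I_3$. By~\eqref{eq:ae}, the set $\{\vs s>0\}$ is $q_\vs$-negligible. Lemma~\ref{thm:convex} applies with $\Sigma=\{-1,+1\}$, and gives $\|s\|_{B^2(I_4)}\leq CM$. Finally, $\cK\lambda=\varphi-G$ and $\cK$ is elliptic of order $-1$. Applying a parametrix and (A4), we get $\|\lambda\|_{B^1(I')}\leq CM$. The global estimate follows by covering $\Gamma$ with finitely many arcs.\qed

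\section{The case of linear elasticity}
\label{sec:linear}

Theorem~\ref{thm:key} applies to all contact pairs, however they were constructed. It therefore gives a regularity theorem for the classical linear problem. Before stating it, we show that the condition on the friction coefficient cannot be dropped.

In this section, $\Lambda$ is a smooth usual elasticity tensor, $\Gamma:=\partial\Omega$, and a point $x_0\in\Gamma$ is fixed. The rows of $E$ are the unit tangent $t$ and the vector $-n$. The operators $\cP$ and $\cK$ are defined with an auxiliary stiffness $k\not\equiv0$ that vanishes near $x_0$. This choice does not affect $\alpha$, which vanishes identically for isotropic materials. The contact variables of a displacement $u$ are defined by:
\begin{equation}
\label{eq:linvar}
\sigma(u)n=\tau\,t-p\,n,\qquad s:=u\cdot t-w,\qquad v:=g-u\cdot n,
\end{equation}
where $g$ and $w$ are now arbitrary given functions. We say that $u$ \emph{satisfies the contact conditions weakly} on an arc $\Gamma_C$ if $(\chi\varphi,\chi\lambda)$ is a contact pair for every nonnegative $\chi\in C_c^\infty(\Gamma_C)$. The weak solutions considered in~\cite{EJ,BI} have this property.

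\subsection{A frictional contact problem with unbounded pressure}

\begin{prop}
\label{thm:sharp}
Assume that $f(x_0)|\alpha(x_0)|>1$. There exist $g,w\in B^2(\Gamma)$ and $u\in H^1(\Omega)$ with $\dive\sigma(u)=0$, such that $u$ satisfies the contact conditions weakly on an arc containing $x_0$, and the pressure is unbounded in every neighborhood of $x_0$.
\end{prop}

\noindent\textbf{Proof.} We take $x_0$ as the origin of the arc length and choose the sign $\vs$ such that $\vs f\alpha>1$ at $x_0$. At that point, the principal symbol of the operator $\cM_\vs$ in~\eqref{eq:M} has negative real part. It can therefore be written as:
\[
c\,\gamma\,|\xi|^{-1}e^{-i\pi(\gamma+1/2)\sgn\xi},\qquad\text{with }c>0\text{ and }0<\gamma<1.
\]
For $\xi\neq0$, this is the quotient of the Fourier transforms of $c\,x^\gamma\mathbf{1}_{x>0}$ and $|x|^{\gamma-1}\mathbf{1}_{x<0}$. With a cut-off function $\chi\geq0$ equal to $1$ near $0$, we set:
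\[
p:=\chi\,|x|^{\gamma-1}\mathbf{1}_{x<0},\qquad\tau:=-\vs fp,\qquad v:=c\,\chi\,x^\gamma\mathbf{1}_{x>0},\qquad g:=v-\cM_\vs p.
\]
The Fourier transform of $p$ is a classical symbol of order $-\gamma$, so that $p\in H^{-1/2}(\Gamma)$. The function $g$ is smooth away from $0$. As the leading terms of $v$ and $\cM_\vs p$ cancel, the Fourier transform of $\chi g$ is a symbol of order $-\gamma-2$. The dyadic block of $\chi g$ at frequency $2^j$ is thus $O(2^{-j(2+\gamma)})$ in $L^1$, and $g\in B^2(\Gamma)$.

Let $u:=\cP(\tau,p)$. Then $g-u\cdot n=v$. The function $u\cdot t$ is bounded, because $p\in L^r$ for some $r>1$ and the kernel of $\cK$ is logarithmic. We can therefore choose a constant $w$ such that $\vs s>0$ on $\Gamma$. As $pv=0$ and $q_\vs=0$, we obtain a contact pair. Near $x_0$, where $k=0$, it coincides with the pair~\eqref{eq:linvar}.\qed

\subsection{Regularity of weak solutions}

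\begin{theo}
\label{thm:reg}
Let $F\in B^1(\Omega)$, let $\Gamma_C$ be an arc containing $x_0$, and let $g,w\in B^2(\Gamma_C)$. Let $u\in H^1(\Omega)$ satisfy $\dive\sigma(u)+F=0$ in $\Omega$, and the contact conditions weakly on $\Gamma_C$. Assume that $\Lambda(x_0)$ is isotropic or, more generally, that $f(x_0)|\alpha(x_0)|<1$. Then $u$ belongs to $B^3\subset H^2\cap C^1$ in a neighborhood of $x_0$ in $\overline\Omega$, and $p$ and $\tau$ are absolutely continuous near $x_0$.
\end{theo}

\noindent\textbf{Proof.} Let $\chi\in C_c^\infty(\Gamma_C)$ be nonnegative, equal to $1$ near $x_0$, and supported in $\{f|\alpha|<1\}$. After modifying $f$ outside $\supp\chi$, we may assume that $f|\alpha|<1$ on $\Gamma$. The function $z:=u-\cP(\chi\lambda)\in H^1(\Omega)$ satisfies $\dive\sigma(z)+F=0$ in $\Omega$, and $\sigma(z)n=0$ near $x_0$. By (A5), it belongs to $B^3$ near $x_0$. The function $G:=\chi\varphi-\cK(\chi\lambda)$ is in $H^{1/2}(\Gamma)$. Near $x_0$, it equals $Ez+(-w,g)$ and is therefore in $B^2$. Theorem~\ref{thm:key}, applied to $(\chi\varphi,\chi\lambda)$, shows that $\lambda$ is in $B^1\subset W^{1,1}$ near $x_0$. A second application of (A5), this time to $u$, gives the conclusion.\qed

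\section*{Appendix A: Besov spaces, elliptic problems and potentials}

We recall that $B^r=B^r_{1,1}$. Statements (A1)--(A3) can be found in~\cite{Tri,RS}.

\begin{itemize}
\item[(A1)] On $\Omega$, on $\Gamma$ or on a bounded interval, $W^{r+1,1}\subset B^r\subset W^{r,1}$ for integers $r\geq1$. The distributional limit of a sequence bounded by $M$ in $B^r$ has norm at most $CM$ in $B^r$. The trace operator is bounded from $B^{r+1}(\Omega)$ to $B^r(\partial\Omega)$ for $r>0$. On $\Gamma$, one has $\|\psi\|_{B^2}\leq C\|\psi\|_{L^1}^{1/3}\|\psi\|_{W^{3,1}}^{2/3}$.

\item[(A2)] Let $\Delta_h\psi(x):=\psi(x+h)-\psi(x)$. For a bounded interval $I$ and $h_0>0$, a function $\psi\in L^1(I)$ belongs to $B^2(I)$ if and only if:
\[
\|\psi\|_{L^1(I)}+\int_0^{h_0}\!\!\int_{\{x\,|\,[x,x+3h]\subset I\}}|\Delta_h^3\psi(x)|\dd x\,\frac{{\rm d}h}{h^3}
\]
is finite, and this quantity is an equivalent norm.

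\item[(A3)] The spaces $B^2(\Omega)$, $B^1(\Gamma)$ and $B^2(\Gamma)$ are Banach algebras of continuous functions. If $N(x,z)$ is smooth in $x$ and $z\in\R^d$, then $\psi\mapsto N(\cdot,\psi)$ acts on each of them, and is bounded and Lipschitz continuous on bounded sets.

\item[(A4)] A classical pseudodifferential operator $\cL$ of order $d$ on $\Gamma$ is bounded from $B^r$ to $B^{r-d}$ (see~\cite[Section~1]{Joh}). As its kernel is smooth off the diagonal, one has, for arcs $I'\Subset I$:
\[
\|\cL\psi\|_{B^{r-d}(I')}\leq C\bigl(\|\psi\|_{B^r(I)}+\|\psi\|_{H^{-1/2}(\Gamma)}\bigr).
\]

\item[(A5)] Under~\eqref{eq:coer}, the boundary value problem:
\[
z\mapsto\bigl(\dive\sigma(z),\;z_{|\Gamma_U},\;(\sigma(z)n+kz)_{|\Gamma}\bigr)
\]
is elliptic, and it is bijective between spaces of smooth functions. Its inverse belongs to the calculus of Boutet de Monvel~\cite{BdM}, so that its Neumann-to-Dirichlet operator is a classical pseudodifferential operator of order $-1$. By the theorem of Johnsen~\cite[Sections~1 and~5]{Joh} on elliptic systems in $B^r_{p,q}$, which applies here for $p=q=1$ and $r>2$, the operator has a smooth kernel and its range has a smooth complement. It is therefore an isomorphism from $B^3(\Omega)$ onto $B^1(\Omega)\times B^2(\Gamma_U)\times B^1(\Gamma)$.

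There is also a local version. If $z\in H^1(\Omega)$, $\dive\sigma(z)\in B^1(\Omega)$, and $\sigma(z)n+kz$ is in $B^1$ near $x_0\in\Gamma$, then $z$ is in $B^3$ near $x_0$. Indeed, $z$ differs from a global solution in $B^3$ by a function whose data vanish near $x_0$, and such a function is smooth up to the boundary near $x_0$.

\item[(A6)] A nonnegative element $q$ of $H^{-1/2}(\Gamma)$ is a finite measure without atoms. If $\psi\in H^{1/2}(\Gamma)$, then $q$-almost every point is a Lebesgue point of $\psi$, one has $\psi\in L^1(q)$, and $\langle q,\psi\rangle=\int\psi\dd q$ (see~\cite[Chapters~6 and~7]{AH}).

The continuity principle of Evans and Vasilesco~\cite[Theorem~3.1.3]{Ran} reads as follows. Let $U$ be the logarithmic potential of a finite nonnegative measure $\nu$ with compact support in the plane. If the restriction of $U$ to $\supp\nu$ is continuous at a point of $\supp\nu$, then $U$ is continuous at that point.
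\end{itemize}

\begin{thebibliography}{99}

\bibitem{AH} \textsc{D.R. Adams} and \textsc{L.I. Hedberg} (1996), \textit{Function Spaces and Potential Theory}. Springer, Berlin.

\bibitem{BI} \textsc{P. Ballard} and \textsc{F. Iurlano} (2023), Existence results for the time-incremental elastic contact problem with Coulomb friction in 2D. arXiv:2303.16298.

\bibitem{BdM} \textsc{L. Boutet de Monvel} (1971), Boundary problems for pseudo-differential operators. \textit{Acta Mathematica} \textbf{126}, pp~11--51.

\bibitem{CGK} \textsc{A. \v{C}e\v{s}\'ik}, \textsc{G. Gravina} and \textsc{M. Kampschulte} (2022), Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision. arXiv:2212.00705.

\bibitem{Cia} \textsc{P.G. Ciarlet} (1988), \textit{Mathematical Elasticity. Volume~I: Three-Dimensional Elasticity}. North-Holland, Amsterdam.

\bibitem{CN} \textsc{P.G. Ciarlet} and \textsc{J. Ne\v{c}as} (1985), Unilateral problems in nonlinear, three-dimensional elasticity. \textit{Archive for Rational Mechanics and Analysis} \textbf{87}, pp~319--338.

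\bibitem{Del} \textsc{J.-M. Delort} (1991), Existence de nappes de tourbillon en dimension deux. \textit{Journal of the American Mathematical Society} \textbf{4}, pp~553--586.

\bibitem{DL} \textsc{G. Duvaut} and \textsc{J.L. Lions} (1972), \textit{Les in\'equations en m\'ecanique et en physique}. Dunod, Paris.

\bibitem{EJ} \textsc{C. Eck} and \textsc{J. Jaru\v{s}ek} (1998), Existence results for the static contact problem with Coulomb friction. \textit{Mathematical Models and Methods in Applied Sciences} \textbf{8}, pp~445--468.

\bibitem{EJK} \textsc{C. Eck}, \textsc{J. Jaru\v{s}ek} and \textsc{M. Krbec} (2005), \textit{Unilateral Contact Problems. Variational Methods and Existence Theorems}. Chapman \& Hall/CRC, Boca Raton.

\bibitem{Jar} \textsc{J. Jaru\v{s}ek} (1983), Contact problems with bounded friction. Coercive case. \textit{Czechoslovak Mathematical Journal} \textbf{33}, pp~237--261.

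\bibitem{Joh} \textsc{J. Johnsen} (1996), Elliptic boundary problems and the Boutet de Monvel calculus in Besov and Triebel--Lizorkin spaces. \textit{Mathematica Scandinavica} \textbf{79}, pp~25--85.

\bibitem{Kin} \textsc{D. Kinderlehrer} (1981), Remarks about Signorini's problem in linear elasticity. \textit{Annali della Scuola Normale Superiore di Pisa} (4) \textbf{8}, pp~605--645.

\bibitem{NJH} \textsc{J. Ne\v{c}as}, \textsc{J. Jaru\v{s}ek} and \textsc{J. Haslinger} (1980), On the solution of the variational inequality to the Signorini problem with small friction. \textit{Bollettino dell'Unione Matematica Italiana} (5) \textbf{17-B}, pp~796--811.

\bibitem{PH} \textsc{A.Z. Palmer} and \textsc{T.J. Healey} (2017), Injectivity and self-contact in second-gradient nonlinear elasticity. \textit{Calculus of Variations and Partial Differential Equations} \textbf{56}, article~114.

\bibitem{Ran} \textsc{T. Ransford} (1995), \textit{Potential Theory in the Complex Plane}. Cambridge University Press, Cambridge.

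\bibitem{RS} \textsc{T. Runst} and \textsc{W. Sickel} (1996), \textit{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter, Berlin.

\bibitem{ST} \textsc{E.B. Saff} and \textsc{V. Totik} (1997), \textit{Logarithmic Potentials with External Fields}. Springer, Berlin.

\bibitem{Scho} \textsc{S. Schochet} (1995), The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. \textit{Communications in Partial Differential Equations} \textbf{20}, pp~1077--1104.

\bibitem{Schu} \textsc{R. Schumann} (1989), Regularity for Signorini's problem in linear elasticity. \textit{Manuscripta Mathematica} \textbf{63}, pp~255--291.

\bibitem{Schur} \textsc{F. Schuricht} (2002), Variational approach to contact problems in nonlinear elasticity. \textit{Calculus of Variations and Partial Differential Equations} \textbf{15}, pp~433--449.

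\bibitem{TT} \textsc{A. Touzaline} and \textsc{D.E. Teniou} (2007), A quasistatic unilateral contact problem with friction for nonlinear elastic materials. \textit{Mathematical Modelling and Analysis} \textbf{12}, pp~497--514.

\bibitem{Tri} \textsc{H. Triebel} (1983), \textit{Theory of Function Spaces}. Birkh\"auser, Basel.

\bibitem{Val} \textsc{T. Valent} (1988), \textit{Boundary Value Problems of Finite Elasticity}. Springer, New York.

\end{thebibliography}
\end{document}
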